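\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Hc}{\mathrm H_{\mathrm c}}
\newcommand{\coH}{\mathrm H}
\newcommand{\sK}{\mathscr K}
\newcommand{\cF}{\mathcal F}
\newcommand{\Sk}{\mathfrak S_k}
\newcommand{\eps}{\varepsilon}
\newcommand{\flr}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}

\title[Twisted Moments of Kloosterman Sums]{Ramification at 2 and Open Image for Twisted Moments of Kloosterman Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

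\begin{document}

\begin{abstract}
Lim, Tu and Yu attached a compatible family of Galois representations to the quadratic twisted moments of degree $k$ of Kloosterman sums, and described it at the odd primes. We determine it for every $k$ at the prime $2$, where the ramification is wild. This gives the conductor, the last Euler factor and the sign of the functional equation. We also prove that for every $k\geq5$ the $2$-adic representation has open image in the group of orthogonal or symplectic similitudes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The moments}
Let $p$ be an odd prime and $\psi$ a nontrivial additive character of $\FF_p$. For $a\in\FF_p^\times$, write the Kloosterman sum as
\[ \sum_{x\in\FF_p^\times}\psi(x+a/x)=-(\alpha_a+\beta_a),\qquad \alpha_a\beta_a=p. \]
This paper concerns the \emph{twisted moments}, which are the integers
\[ \mathsf m_k(p)=\sum_{a\in\FF_p^\times}\Big(\frac ap\Big)\sum_{i=0}^k\alpha_a^{k-i}\beta_a^i. \]
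Put $d=(k+1)/2$ for odd $k$ and $d=2\flr{k/4}$ for even $k$. We write $G_F$ for the absolute Galois group of a field $F$.

\subsubsection*{Galois representations}
Yun \cite{Yun} and Fres\'an, Sabbah and Yu \cite{FSY} realized the untwisted moments as traces of Frobenius. Lim, Tu and Yu \cite[Thm.~1.2.1]{LTY} did the same for $\mathsf m_k(p)$. They obtain a compatible family of $d$-dimensional representations $(\rho_{k,\ell},V_{k,\ell})$ of $G_\QQ$. At a good prime $p$, the geometric Frobenius has trace $-\mathsf m_k(p)$, with an extra term $-p^{k/2}$ when $k\equiv2\bmod4$. The family is orthogonal for odd $k$, symplectic for even $k$, and potentially automorphic. For $3\le k\le6$ they identify it in terms of modular forms, proving conjectures of Evans \cite{Evans}.

Their theorem does not describe the family at $p=2$. Thus the conductor, one Euler factor and the sign of the functional equation are left open for $k>6$. Nor does it determine the image, or say whether the representations are irreducible.

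\subsubsection*{The prime $2$}
For the untwisted moments, the prime $2$ is treated in \cite{FSY} when $k$ is odd. For even $k$, Broadhurst and Roberts proposed formulas for the conductor and the sign; see \cite[\S1.1]{FSY}. The twisted case has a further difficulty. There is no quadratic Kummer sheaf in characteristic $2$, so there is no twisted moment over $\FF_2$ to compare with.

\subsection{Main results}
Let $\chi_a$ be the quadratic character attached to $\sqrt a$, and $\nu$ the unramified quadratic character of $G_{\QQ_2}$. Let $\varrho$ be the irreducible two-dimensional representation of $\Gal(\QQ_2(\zeta_3,\sqrt[3]2)/\QQ_2)\simeq\mathfrak S_3$. For $m\geq1$, consider the elliptic curve
\[ E_m\colon\ y^2=x(x+1)(x+8m). \]

\begin{thm}\label{thm:local}
Let $k\geq1$ and let $\ell$ be an odd prime. As a representation of $G_{\QQ_2}$,
\[ V_{k,\ell}\simeq
\begin{cases}
\big(\chi_{-1}\otimes\nu^{\flr{d/2}}\otimes\Sym^{d-1}\varrho\big)(-d),& k\text{ odd},\\[4pt]
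\displaystyle\bigoplus_{m=1}^{\flr{k/4}}\big(\coH^1(E_m,\QQ_\ell)\otimes\nu^m\big)(-k/2),& k\text{ even}.
\end{cases} \]
\end{thm}

\begin{thm}\label{thm:image}
Let $k\geq5$. The image of $\rho_{k,2}$ is open in $\mathrm{GO}(V_{k,2})$ if $k$ is odd, and in $\mathrm{GSp}(V_{k,2})$ if $k$ is even. In particular, over some totally real field the family $\{\rho_{k,\ell}\}_\ell$ comes from a single cuspidal automorphic representation of $\mathrm{GL}_d$.
\end{thm}

Thus Evans's list is complete in the following sense: for $k\geq7$, the representation $\rho_{k,2}$ is not a twist of a symmetric power of a two-dimensional representation.

Let $L_k(s)=\prod_pL_k(p;p^{-s})^{-1}$ be the $L$-function of the family and $2^{c_k}\mathfrak N'_k$ its conductor, with $\mathfrak N_k'$ odd. Put
\[ \Lambda_k(s)=\Big(\frac{2^{c_k}\mathfrak N'_k}{\pi^d}\Big)^{s/2}\prod_{j=0}^{d-1}\Gamma\Big(\frac{s-j}2\Big)\,L_k(s). \]
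The odd Euler factors, the gamma factor and $\mathfrak N_k'$ are given in \cite[\S A.3]{LTY}. For odd $k$, the number $\mathfrak N'_k$ is the product of the square-free parts of $1,3,\dots,k$. For even $k$ it is $\prod_{p>2}p^{\flr{k/2p}}$.

\begin{cor}\label{cor:L}
\begin{enumerate}
\item If $k$ is odd, then $c_k=k+1$, $L_k(2;T)=1$ and $\Lambda_k(s)=\Lambda_k(k+2-s)$.
\item If $k$ is even, then $c_k=3\flr{(k+4)/8}+\flr{k/16}$ and
\[ L_k(2;T)=(1+2^{k/2}T+2^{k+1}T^2)^{\flr{(k+8)/16}}(1-2^{k/2}T)^{\flr{k/16}}. \]
Moreover $\Lambda_k(s)=(-1)^{t_k}\Lambda_k(k+2-s)$, where
\[ t_k=\flr{\frac k{16}}+\frac k2\flr{\frac k4}+\sum_{p\equiv1\,(4)}\flr{\frac k{2p}}+\sum_{p\equiv3\,(4)}\flr{\frac k{4p}}. \]
\end{enumerate}
\end{cor}

For example, $k=8,10,12$ give the conductors $24,120,2880$ and the signs $+,-,+$. We do not prove automorphy over $\QQ$ for $k\geq7$, nor openness of the image for odd $\ell$.

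\medskip
Theorem \ref{thm:local} is proved in \S\ref{sect:local}. We find small $2$-adic pieces of the underlying variety on which the cup product already has rank $d$. This way of locating cohomology is familiar from work on Lubin--Tate towers \cite{BW,IT}. Theorem \ref{thm:image} is proved in \S\ref{sect:image}. There we compute the Galois action modulo $4$ on a lattice of rescaled vanishing cycles, using the Galois action on paths as in \cite{Ihara,De89}. The last step of that proof uses Theorem \ref{thm:local}. The corollary is derived in Appendix \ref{sect:L}.

\section{Cohomology at the prime 2}\label{sect:local}

Throughout the paper, cohomology is geometric and $v$ is the $2$-adic valuation with $v(2)=1$. We abbreviate $V_{k,\ell}$ to $V$.

\subsection{The motives}
On the torus $\TT=\mathbb G_{\mathrm m}^k$, let $g=\frac12\sum_i(y_i+y_i^{-1})$ and $\sK=g^{-1}(0)$. The group $\Sk$ permutes the coordinates, and $\iota(y)=-y$ preserves $\sK$. Take the part of $\Hc^{k-1}(\sK,\QQ_\ell)$ on which $\Sk$ acts by the sign and $\iota$ by $-1$. By definition, $V(1)$ is its quotient of top weight $k-1$.

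For odd $j$, put $j^*=(-1)^{(j-1)/2}j$. We use the following facts from \cite[\S3.1 and \S A.3]{LTY}.

\begin{prop}\label{prop:known}
\begin{enumerate}
\item The $V_{k,\ell}$ form a compatible family of de Rham representations of dimension $d$ and weight $k+1$. They carry perfect $(-1)^{k+1}$-symmetric pairings with values in $\QQ_\ell(-k-1)$.
\item The Hodge types have multiplicity one. They are $(h,k+1-h)$ and $(k+1-h,h)$ for odd $h$ with $0<h<d$, together with $(d,d)$ if $d$ is odd. Complex conjugation acts by $-(-1)^d$ on the line of type $(d,d)$.
\item Let $k$ be odd and $p\nmid2\ell$. Then $V(d)|_{G_{\QQ_p}}$ is the sum of an unramified representation and of the characters $\chi_{-2j^*}$, where $j$ runs over the odd multiples of $p$ in $[1,k]$.
\item Let $k$ be even and $p\nmid2\ell$. The inertia group $I_p$ acts trivially on $V/U$ for an isotropic subspace $U$ of dimension $\flr{k/2p}$, and $V^{I_p}=U^\perp$. On $U(k/2)$, Frobenius has $\flr{k/4p}$ eigenvalues equal to $1$, and the others equal $\big(\frac{-1}p\big)$.
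\end{enumerate}
\end{prop}

Call the automorphisms $y_i\mapsto y_i^{-1}$ \emph{inversions}. The quotient of $\sK$ by one inversion is $\mathbb G_{\mathrm m}^{k-1}$, whose $\Hc^{k-1}$ has weight $0$. Hence only the part on which all inversions act by $-1$ contributes to $V$. (For $k=1$, note that $\iota$ is the inversion on $\sK$.)

Put $x_i=(y_i+y_i^{-1})/2$ and $w=\prod_i\big((y_i-y_i^{-1})/2\big)$. The part just described is the part of the cohomology of the smooth variety
\[ X\colon\quad \sum_i x_i=0,\qquad w^2=\prod_i(x_i^2-1)\neq0 \]
on which $\tau\colon w\mapsto-w$ acts by $-1$. We have $\iota(x,w)=(-x,(-1)^kw)$. Let $\mathsf H\subset\Hc^{k-1}(X,\QQ_\ell)$ be the part where $\Sk$ acts by the sign and $\tau,\iota$ act by $-1$.

\begin{lem}\label{lem:criterion}
Let $M$ be a $d$-dimensional representation of $G_{\QQ_2}$ with an equivariant map to $\mathsf H$. If the cup product pulls back to a nondegenerate form on $M$, then $M\simeq V(1)$.
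\end{lem}

\begin{proof}
The cup product takes values in $\QQ_\ell(1-k)$, and $\mathsf H$ has weights $\le k-1$. So it factors through the quotient $V(1)$. Hence $M\to V(1)$ is injective.
\end{proof}

For the rest of this section $\ell$ is odd.

\subsection{Odd degrees}
Let $k$ be odd. Let $X'$ be defined like $X$, but with $w^2=\prod(1-x_i^2)$. Passing from $X$ to $X'$ twists $\mathsf H$ by $\chi_{-1}$.

\subsubsection*{A smooth model}
Let $\varpi^3=2\zeta$ with $\zeta^3=1$, and substitute
\[ x_i=\varpi z_i,\qquad w=(1+2u)\prod_i(1-x_i). \]
Let $s_n$ be the elementary symmetric polynomials. Since $s_1=0$, we have $\prod(1+x_i)-\prod(1-x_i)=2(s_3(x)+s_5(x)+\cdots)$. The equations of $X'$ become
\[ \sum_i z_i=0,\qquad u^2+u=\zeta\,\frac{s_3(z)+\varpi^2s_5(z)+\cdots}{\prod_i(1-\varpi z_i)}. \]
With $\prod(1-\varpi^2z_i^2)$ inverted, they define a smooth model of $X'$. By Newton's identity, its special fibre is
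\[ Y_\zeta\colon\quad \sum z_i=0,\qquad u^2+u=\zeta\sum z_i^3. \]
Over $\overline\ZZ_2$ the model does not depend on $\varpi$. So $G_{\QQ_2}$ acts on the geometric special fibre $Y$, of which the $Y_\zeta$ are forms. The specialization map $\Hc^{k-1}(Y)\to\Hc^{k-1}(X')$ is equivariant and preserves cup products.

On $Y$, the involution $\tau$ is $u\mapsto u+1$. The involution $\tau\iota$ is $(z,u)\mapsto(-z,-u/(1+2u))$, which is the identity on $Y$. Let $M\subset\Hc^{k-1}(Y)$ be the part where $\Sk$ acts by the sign and $\tau$ by $-1$. It follows that $M$ maps to $\mathsf H$.

The projective cubic $\sum z_i=\sum z_i^3=0$ is smooth in characteristic $2$. Indeed, at a singular point all $z_i$ would be equal, which is impossible because $k$ is odd. By \cite[Lemme~8.5]{De74}, the cup product is perfect on the compactly supported cohomology of the Artin--Schreier sheaf of a polynomial whose degree is prime to the characteristic and whose leading form is smooth. It is therefore nondegenerate on $M$.

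\subsubsection*{The Galois action}
Let $\mathscr A$ be the sheaf on $\Aff^1$ with stalks $\Hc^1(A_t)$, where $A_t$ is the curve $u^2+u=\zeta z^3+tz$. Compute the cohomology of the Artin--Schreier sheaf of $\sum(\zeta z_i^3+tz_i)$ on $\Aff^{k+1}$ by projecting to $z$, and then by projecting to $t$. The K\"unneth formula, with its sign rule, gives
\[ M(-1)\simeq\Hc^1(\Aff^1,\Sym^k\mathscr A), \]
and the other cohomology groups of $\Sym^k\mathscr A$ vanish. Put $N=M(d-1)$.

Take $\zeta=1$. Let $C$ be the curve $b^2+b=a^3$, viewed as a finite \'etale cover of $\Aff^1$ by $t=a^4+a$. Over $C$, the map $(z,u)\mapsto(z+a^2,u+az+b^2)$ identifies $A_t$ with $A_0$. So $M(-1)$ is a summand of $\Hc^1(C)\otimes\Sym^k\Hc^1(A_0)$. The Frobenius of $\FF_4$ acts by $-2$ on $\Hc^1(C)\simeq\Hc^1(A_0)$, hence by $4^d$ on $M(-1)$. Thus $N$ is a representation of $\Gal(\QQ_2(\zeta_3,\sqrt[3]2)/\QQ_2)$.

For $t\in\FF_q$, let $2\sqrt q\cos\theta_t$ be the trace of Frobenius on $\mathscr A_t$. By the trace formula, the Frobenius of $Y_\zeta/\FF_q$ has trace $-q^{-1/2}\sum_t\sin(2d\theta_t)/\sin\theta_t$ on $N$. Counting points gives the following table.
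\[ \begin{array}{c|c|c|c}
(q,\zeta)&\text{class in }\mathfrak S_3&\text{traces on the }\mathscr A_t&\text{trace on }N\\ \hline
(4,1)&\text{identity}&-4,0,0,0&d\\
(2,1)&\text{transposition}&0,-2&\sin(\pi d/2)\\
(4,\zeta_3)&\text{$3$-cycle}&2,-2,-2,-2&\sin(2\pi d/3)/\sin(2\pi/3)
\end{array} \]
In the last row we use that $\zeta_3$ is not a cube in $\FF_4$, so that a Frobenius element fixing $\varpi$ moves $\sqrt[3]2$. The last column is the character of $\nu^{\flr{d/2}}\otimes\Sym^{d-1}\varrho$. In particular $\dim M=d$, and Lemma \ref{lem:criterion} proves Theorem \ref{thm:local} for odd $k$.

\subsection{Even degrees}
Let $k\geq4$ be even; for $k=2$ we have $V=0$. We use the \'etale cohomology of analytic spaces over $\QQ_2$, with the base change, comparison, trace and K\"unneth theorems of \cite[\S\S5,7]{Ber}. The calculations are made with coefficients $\ZZ/\ell^n$, after which we pass to $\QQ_\ell$.

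Let $\kappa(f)$ be the quadratic Kummer sheaf of an invertible function $f$. Write $f\equiv f'$ if $v(f-f')>2$ at every point. If moreover $v(f)=0$ everywhere, the binomial series gives a canonical square root of $f/f'$, and hence $\kappa(f)\simeq\kappa(f')$.

\subsubsection*{The open subsets}
Let $\eps\in\{\pm1\}^k$ be such that $j=\sum\eps_i$ equals $4m$ with $m>0$. Define $U_\eps\subset X^{\mathrm{an}}$ by
\begin{equation}\label{eq:U}
\tfrac54<v(x_h^2-1)<v(j)-\tfrac14,\qquad v(\eps_ix_i-\eps_hx_h)>v(x_h^2-1)-\tfrac1{12}\qquad\text{for all }h,i.
\end{equation}
These open subsets are stable under $\tau$ and $\iota$, and are permuted by $\Sk$. They are pairwise disjoint. Indeed, a common point of two of them would satisfy $v(x_i-x_h)>1$ and $v(x_i+x_h)>1$ for some $h,i$, whereas $v(x_i)=0$. Let $M_\eps$ be the part of $\Hc^{k-1}(U_\eps)$ on which $\tau$ and $\iota$ act by $-1$.

Number the coordinates so that $\eps_1=\eps_2=1$, and put
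\[ t=1-x_1^{-2},\qquad \eps_ix_i=x_1(1+t\eta_i),\qquad s=-j/t. \]
Then $\eta_1=0$ and
\begin{equation}\label{eq:factor}
x_i^2-1=(x_1^2-1)(1+2\eta_i+t\eta_i^2).
\end{equation}
The equation $\sum x_i=0$ reads $\sum\eps_i\eta_i=s$. Put $\xi_2=\eta_2-s$ and $\xi_i=\eta_i$ for $i\neq2$. Then $\xi$ lies in the linear span of the lattice
\[ \Lambda=\Big\{\xi\in\ZZ_2^k\ \Big|\ \xi_1=0,\ \sum\eps_i\xi_i=0\Big\}. \]
By \eqref{eq:factor}, the conditions \eqref{eq:U} for $h=1$ imply the others. They say that $(t,\xi)\in B\times P$, where $B$ is the annulus $\frac54<v(t)<v(j)-\frac14$ and $P$ is the polydisc $v(\xi_i)>-\frac1{12}$ of dimension $k-2$.

The quadratic form $Q(\xi)=-\frac12\sum\eps_i\xi_i^2$ is integral on $\Lambda$. For the unimodular form $\sum_{i\geq2}\eps_i\xi_i^2$, the lattice $\Lambda$ is the orthogonal complement of $(1,\dots,1)$, a vector of odd norm $j-1$. So $Q$ is unimodular, and its signed discriminant is
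\begin{equation}\label{eq:disc}
(-1)^{(k-2)/2}(-1)^{(k-j)/2}(j-1)=1-4m.
\end{equation}

\begin{lem}\label{lem:product}
On $B\times P$ one has $\prod_i(1+2\eta_i+t\eta_i^2)^{\eps_i}\equiv(1+2s)(1+4Q(\xi))$.
\end{lem}

\begin{proof}
We have $v(t)>\frac54$, $v(s)>\frac14$ and $v(\xi_i),v(\eta_i)>-\frac1{12}$. Therefore
\[ 1+2\eta_i+t\eta_i^2\equiv(1+2\eta_i)(1+t\eta_i^2),\qquad 1+2\eta_2\equiv(1+2s)(1+2\xi_2). \]
Since $v(t\eta_i^2)>1$ and $v(j)\geq2$,
\[ \prod(1+t\eta_i^2)^{\eps_i}\equiv1+t\sum\eps_i\eta_i^2=1-2tQ(\xi)-2j\xi_2-js\equiv1. \]
Finally, $\prod(1+2\xi_i)^{\eps_i}$ is a power series in $2\xi$ with integer coefficients. On $P$, its linear term vanishes, its quadratic term is $4Q(\xi)$, and the remaining terms have valuation $>2$.
\end{proof}

The map $U_\eps\to B\times P$ is a Galois cover with group $\langle\tau,\iota\rangle$, obtained by adjoining $x_1=(1-t)^{-1/2}$ and $w$. As $k$ is even, \eqref{eq:factor} and Lemma \ref{lem:product} give
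\begin{equation}\label{eq:Meps}
M_\eps\simeq\Hc^{k-1}\Big(B\times P,\ \kappa\big((1-t)(1-2j/t)\big)\boxtimes\kappa(1+4Q)\Big).
\end{equation}

\subsubsection*{The two factors}
\begin{lem}\label{lem:annulus}
The compactly supported cohomology of $\kappa((1-t)(1-2j/t))$ on $B$ is $\coH^1(E_m)$, placed in degree $1$, with its usual pairing. For odd $m$, one has $\coH^1(E_m)\simeq\coH^1(E_1)$ over $\QQ_2$.
\end{lem}

\begin{proof}
The substitution $(x,y)=(-t,rt)$ identifies $E_m$ with the curve
\[ r^2=(1-t)(1-2j/t)=1+2j-(t+2j/t). \]
The complement of $B$ in $\mathbb P^1$ consists of two closed discs, exchanged by $t\mapsto2j/t$. On the disc $v(t)\le\frac54$ around $\infty$ we have $v(2j/t^2)>0$. So $t\mapsto t+2j/t$ is an automorphism of this disc. Its preimage in $E_m$ is therefore the region $v(r^2-1)\le\frac54$ of the $r$-line, which is the closed disc $v(r-1)\le\frac58$ around $\infty$.

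Hence the preimage of $B$ is $E_m$ minus two closed discs, each stable under $r\mapsto-r$. These discs have no anti-invariant cohomology, and the first claim follows by excision. For odd $m$, the annulus $B$ does not depend on $m$, and $1-8m/t\equiv1-8/t$ on it.
\end{proof}

\begin{lem}\label{lem:gauss}
The compactly supported cohomology of $\kappa(1+4Q)$ on $P$ is the character $\nu^m(1-k/2)$, placed in degree $k-2$. Its pairing is nondegenerate, and reflections of $\Lambda$ act on it by $-1$.
\end{lem}

\begin{proof}
First consider $\kappa(1+4ab)$ on the bidisc $v(a),v(b)>-\frac1{12}$, and project to $a$. Over the closed disc $v(a)\geq\frac1{12}$ the sheaf is constant. Over any other point, the fibre of the cover $r^2=1+4ab$ is the region $v(r^2-1)>c$, where $c=2+v(a)-\frac1{12}<2$. This is the open disc $v(r-1)>c/2$, which has no anti-invariant cohomology. So restriction to $a=0$ identifies the cohomology of the sheaf with that of an open disc.

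The same projection shows that restriction to $a=0$ identifies the anti-invariant cohomology of the whole affine quadric $r^2=1+4ab$ with $\Hc^*(\Aff^1)$. Thus the cohomology of the sheaf on the bidisc maps isomorphically onto $\Hc^2$ of the quadric. The latter is generated by a class of self-intersection $-2$.

Over an unramified extension of $\ZZ_2$ we can write $Q=\sum a_ib_i$, and $1+4Q\equiv\prod(1+4a_ib_i)$. By the K\"unneth formula, the cohomology on $P$ is a line in degree $k-2$ with a nondegenerate pairing. It therefore maps isomorphically onto the line $\Hc^{k-2}$ of the affine quadric $r^2=1+4Q$. On that line, isometries act by their determinant, and the Galois group acts by the Tate twist of the character of the signed discriminant \cite[XII, \S3]{SGA7}. By \eqref{eq:disc} this character is $\chi_{1-4m}=\nu^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local} for even $k$]
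By \eqref{eq:Meps} and the last two lemmas, $M_\eps\simeq(\coH^1(E_m)\otimes\nu^m)(1-k/2)$, with a nondegenerate pairing.

Consider a transposition fixing $\eps$. At least four entries of $\eps$ equal $1$, so the two indices labelled $1,2$ above can be chosen outside its support. The transposition then acts trivially on $B$ and by a reflection on $P$, and it respects the canonical square root used in \eqref{eq:Meps}. So it acts by $-1$ on $M_\eps$. Hence the stabilizer of $\eps$ acts on $M_\eps$ by the sign.

By Frobenius reciprocity, the sign part $M$ of $\bigoplus_\eps M_\eps$ consists of one copy of $M_\eps$ for each $m=1,\dots,\flr{k/4}$. Its dimension is $d$. Extension by zero maps $M$ to $\mathsf H$. The pairing on $M$ is nondegenerate because the $U_\eps$ are disjoint. We conclude by Lemma \ref{lem:criterion}.
\end{proof}

\section{Galois representations}\label{sect:image}

In this section $\ell=2$ and $k\geq5$. For $a\in\QQ^\times$, let $[a]\colon G_\QQ\to\FF_2$ be the character $\chi_a$ written additively.

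\subsection{Vanishing cycles}
The critical points of $g$ are the $\eps\in\{\pm1\}^k$. They are nondegenerate, and the values $g(\eps)=\sum\eps_i$ form the set $J=\{-k,-k+2,\dots,k\}$. The Laurent polynomial $g$ is convenient and nondegenerate for its Newton polytope, so it has no vanishing cycles at infinity. Thus it is a fibration over $S=\Aff^1\setminus J$. The homology of $\TT$ relative to a smooth fibre $\TT_s$ has a basis of Lefschetz thimbles.

Let $b$ be the point $s=0$ if $k$ is odd. If $k$ is even, let $b$ be the tangential base point at $0$ given by the coordinate $s$ \cite[\S15]{De89}. The geometric fundamental group $\Pi$ of $(S,b)$ is generated by loops $\gamma_j$, $j\in J$, that reach $j$ through the upper half plane. Let $\cF$ be the part of $\Hc^{k-1}(\TT_b,\QQ_2)(\flr{(k-1)/2})$ on which $\Sk$ acts by the sign and all inversions by $-1$. Both $\Pi$ and $G_\QQ$ act on $\cF$.

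The thimble of $\eps$ over a ray in the upper half plane is the product of $k$ one-dimensional thimbles over rays with the same direction. Give it the product orientation, and let $\delta_\eps$ be its vanishing cycle. An inversion reverses this orientation, and a permutation multiplies it by the sign. So
\[ \delta_j=\sum_{g(\eps)=j}\delta_\eps\ \in\cF. \]

\begin{lem}\label{lem:cycles}
\begin{enumerate}
\item The $\delta_j$ span $\cF$.
\item One has $\gamma_i\delta_j=\delta_j+c_{ij}\delta_i$. Here $c_{jj}=-2$ for odd $k$ and $c_{jj}=0$ for even $k$. For $r\geq1$,
\[ c_{i,i-2r}=\pm2^r\binom{(k+i)/2}r,\qquad c_{i,i+2r}=\pm2^r\binom{(k-i)/2}r. \]
\item Let $\sigma\in G_\QQ$ and $j\in J$. Then $\sigma\delta_j=\theta_j(\sigma)\,h\delta_j$ for some $h\in\Pi$, where $\theta_j=\chi_{\pm2}$ for odd $k$ and $\theta_j=\chi_{-1}^{j/2}$ for even $k$. Modulo $2$, the exponent of $\gamma_i$ in $h$ is $[i(i-j)](\sigma)$ for $i\neq0,j$, and $[-j](\sigma)$ for $i=j\neq0$.
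\end{enumerate}
\end{lem}

\begin{proof}
(1) The vanishing cycles span the kernel of $\Hc^{k-1}(\TT_b)\simeq\coH_{k-1}(\TT_b)\to\coH_{k-1}(\TT)$. No nonzero class in the target is anti-invariant under all inversions.

(2) Let $g(\eps)<g(\eps')$. Choose rays from these two values that cross in the upper half plane. Up to sign, $\langle\delta_\eps,\delta_{\eps'}\rangle$ is the intersection number of the two thimbles. This is a product over the coordinates, as in \cite{Gab}. The $h$-th factor is $\pm1$, $\pm2$ or $0$ according as $\eps_h=\eps'_h$, $\eps_h<\eps'_h$ or $\eps_h>\eps'_h$.

So $\langle\delta_\eps,\delta_{\eps'}\rangle=\pm2^r$ if $\eps\le\eps'$ coordinatewise and they differ in $r$ places, and it is zero otherwise. Given a critical point with value $i$, the binomial coefficients in (2) count the comparable points with value $i\mp2r$. These contribute with the same sign, by symmetry. Now apply the Picard--Lefschetz formula.

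(3) Let $b_j$ be the tangential base point given by $s-j$. In the fibre at $b_j$, the cycle $\delta_\eps$ comes from $\Hc^{k-1}$ of the quadric $\frac12\sum\eps_i\eta_i^2=s-j$ \cite[XII, XV]{SGA7}. After our Tate twist, $G_\QQ$ acts on it through a signed discriminant. For odd $k$ this is the discriminant of the projective closure, namely $\pm2$. For even $k$ it is that of the part at infinity, namely $(-1)^{k/2}\prod\eps_i=(-1)^{j/2}$.

The loop $h$ compares the chosen path from $b$ to $b_j$ with its transform by $\sigma$. Its action on the cover $\sqrt{s-i}$ is the difference of the actions of $\sigma$ on the fibres at $b$ and $b_j$. This is $[-i]+[j-i]$ for $i\neq0,j$, and $[-j]$ for $i=j\neq0$.
\end{proof}

Put $\delta_0=0$ if $k$ is odd. The space $\cF/\QQ_2\delta_0$ is the space of coinvariants of the local monodromy at $0$. So $\iota$ acts on it as an involution commuting with $G_\QQ$. Let $W$ be its quotient on which $\iota=-1$.

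Let $\cF_0\subset\cF$ be the corresponding part of $\Hc^{k-1}(\sK)$, embedded by specialization. It contains $\delta_0$, whose weight before twisting is $k-2$. Hence, up to a Tate twist, $V$ is a quotient of the image $W_0\subset W$ of $\cF_0$.

Let $p$ be the largest prime $\le k$ if $k$ is odd, and the largest prime $\le k/2$ if $k$ is even. Put $j_0=p$ and $j_0=2p$, respectively. By Bertrand's postulate, $\pm j_0$ are the only nonzero multiples of $p$ in $J$.

\begin{lem}\label{lem:rankone}
There is $\sigma_p\in I_p$ such that $(\sigma_p-1)V$ is a line. This line is spanned by the image of a vector $\delta\in\cF_0$ lying in the $\Pi$-orbit of $\delta_{j_0}$.
\end{lem}

\begin{proof}
The first claim follows from Proposition \ref{prop:known}. As in \cite[\S5.1]{FSY}, the image of $\sigma_p-1$ lies in the span of the vanishing cycles for the reduction of $\sK$ modulo $p$. These are attached to the points $\eps$ with $g(\eps)=\pm j_0$. Let $\delta$ be the sign-isotypic sum of those with $g(\eps)=j_0$. Since $\iota$ exchanges the two sets of points, the image of $\delta$ spans $(\sigma_p-1)V$.

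Near such a point, $g=j_0+\frac12\sum\eps_i\eta_i^2$ in \'etale coordinates over $\ZZ_p$. Consider the strict henselization of $\Aff^1_{\ZZ_p}$ at the origin of the special fibre. On the complement of the divisor $s=j_0$ in it, the groups $\Hc^{k-1}$ of the quadrics $\frac12\sum\eps_i\eta_i^2=s-j_0$ form a lisse sheaf of rank one mapping to $R^{k-1}g_!\QQ_2$. At $s=0$ this map gives the vanishing cycle for the reduction modulo $p$. Near $s=j_0$ it gives the vanishing cycle of the critical point in characteristic zero. The two therefore differ, up to a scalar, by transport along an \'etale path in $S$. The same path serves for all these $\eps$, so a multiple of $\delta$ lies in $\Pi\delta_{j_0}$.
\end{proof}

\subsection{The action modulo 4}\label{sect:mod4}
The construction in this subsection works for any positive $j_0\in J$. A \emph{step} is a passage from $j$ to $i=j\pm2$ within $J$. Call it \emph{outward} if it increases the distance to $\{\pm j_0\}$. For odd $k$, a \emph{block} is a pair $\{j,j-2\}\subset J$ with $j\equiv k\bmod4$. For even $k$ there are no blocks.

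Rescale the cycles as $e_j=2^{a_j}\delta_j$, so that $\gamma_ie_j=e_j+b_{ij}e_i$ with $b_{ij}=2^{a_j-a_i}c_{ij}$. Choose the integers $a_j=a_{-j}$ so that $v(b_{ij})=1$ for every outward step from $j$ to $i$.

\begin{lem}\label{lem:gauge}
One has $v(b_{ij})\geq1$ for all $i,j$. For $i\neq j$, equality holds exactly when $|i-j|$ is a power of $2$ and every step from $j$ to $i$ is outward or lies inside a block.
\end{lem}

\begin{proof}
We have $b_{j,j-2}\,b_{j-2,j}=\pm(k+j)(k-j+2)$. This has valuation $2$ if $\{j,j-2\}$ is a block, and at least $3$ otherwise. One of these two steps is outward unless $j=1$, in which case both have the same valuation. This proves the lemma for steps.

If $|i-j|=2r$, Lemma \ref{lem:cycles}(2) shows that $\pm r!\,b_{ij}$ is the product of the coefficients of the $r$ steps from $j$ to $i$. It remains to note that $v(r!)\le r-1$, with equality exactly for $r=1,2,4,\dots$.
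\end{proof}

Thus $\Pi$ acts trivially modulo $2$ on the lattice $\sum\ZZ_2e_j$. Modulo $4$ it acts through its largest abelian quotient of exponent $2$.

Let $L$ be the image of this lattice in $W$, and $\overline L=L/2L$. Modulo $\delta_0$, the cycle $\iota\delta_j$ lies in $\pm\Pi\delta_{-j}$. So $e_{-j}=e_j$ in $\overline L$, and the $e_j$ with $j>0$ span $\overline L$. We will not need them to be independent.

By Lemma \ref{lem:cycles}(3), each $\sigma\in G_\QQ$ preserves $L$ and acts on $L/4L$ as $1+2D(\sigma)$, for a homomorphism $D\colon G_\QQ\to\operatorname{End}(\overline L)$. The same lemma gives the following formulas.

If $k$ is odd, we restrict to $G_{\QQ(\sqrt{-1})}$. There $[a]=0$ exactly when $|a|$ is a square, and
\begin{equation}\label{eq:Dodd}
De_j=[2j]\,e_j+\sum_{i\neq j,\ v(b_{ij})=1}[i(i-j)]\,e_i.
\end{equation}
If $k$ is even, we keep all of $G_\QQ$ and write $f_n=e_{2n}$ and $n_0=j_0/2$. For $1\le n\le k/2$,
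\begin{equation}\label{eq:Deven}
Df_n=n[-1]\,f_n+\sum_{n'}[n'(n'-n)]\,f_{n'}.
\end{equation}
The sum is over $1\le n'\le k/2$ with $|n'-n|\in\{1,2,4,\dots\}$ and either $n'<n\le n_0$ or $n'>n\geq n_0$.

\subsection{Irreducibility}
Let $W_1\subset W_0$ be the subrepresentation generated by the vector $\delta$ of Lemma \ref{lem:rankone}. The image $\overline W_1$ of $W_1\cap L$ in $\overline L$ has the same dimension as $W_1$. It is stable under $D$ and contains $e_{j_0}$.

\begin{prop}\label{prop:cyclic}
The codimension of $W_1$ in $W$ is $0$ for odd $k$, and at most $1$ for even $k$.
\end{prop}

We prove this in three cases.

\subsubsection*{The case of odd $k$}
Consider only the blocks that contain a positive integer, and let $C$ be the one containing $p$. Say that a block lies \emph{beyond} another if it is on the same side of $C$ and farther from $C$. All other blocks lie beyond $C$.

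By \eqref{eq:Dodd}, $D$ maps the span of a block into the span of that block and those beyond it. Modulo the latter, $D$ kills the sum of the two vectors of the block. So $D$ is triangularizable. If $\overline W_1\neq\overline L$, there is therefore a nonzero linear form $\lambda$ with $\lambda(e_p)=0$ and $\lambda\circ D=\theta\lambda$ for a character $\theta$. Write $\lambda_j=\lambda(e_j)\in\FF_2$.

Call a block $\{u_1,u_2\}$ \emph{extreme} if $\lambda$ is nonzero on it and vanishes beyond it. Such a block exists. Applying $\lambda$ to \eqref{eq:Dodd} at $u_1$ and $u_2$ gives
\[ \lambda_{u_1}[2u_1]+\lambda_{u_2}[2u_2]=\lambda_{u_1}\theta=\lambda_{u_2}\theta. \]
Since $[2u]\neq0$ for odd $u$, we get $\lambda_{u_1}=\lambda_{u_2}=1$ and $\theta=[u_1u_2]$. In particular $C$ is not extreme.

Label the indices so that $u_1,u_2,u_3,u_4$ are consecutive in the direction of $C$. Then $\{u_3,u_4\}$ is a block. Suppose that this block is not $C$, or that $\lambda$ vanishes on the other side of $C$. The sum of the equations at $u_3$ and $u_4$ is then
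\[ [2u_2]+[4u_1]+[4u_2]=(\lambda_{u_3}+\lambda_{u_4})[u_1u_2]. \]
This is impossible, because the left side is $[2u_1]$ and the right side is the class of an odd number.

Hence there is an extreme block on each side of $C$, and both are adjacent to $C$. Write $C=\{c-1,c+1\}$, with $c\geq4$ even. Comparing the two values of $\theta$ shows that the odd number
\[ |(c^2-9)(c^2-25)|=|(c^2-17)^2-64| \]
is a square. For $c=4$ it is $63$. For $c\geq6$ it lies strictly between the consecutive odd squares $(c^2-19)^2$ and $(c^2-17)^2$. This contradiction proves $W_1=W$.

\subsubsection*{The case of even $k\neq8$}
The span of $f_1$ is stable under $D$. So it suffices to show that $f_p$ and $f_1$ generate $\overline L$ under $D$. Suppose they do not. Since \eqref{eq:Deven} is triangular, there is a nonzero linear form $\lambda$ with $\lambda(f_1)=\lambda(f_p)=0$ and $\lambda\circ D=c[-1]\lambda$ for some $c\in\FF_2$. Write $\lambda_n=\lambda(f_n)$. Separating signs from absolute values in \eqref{eq:Deven} gives
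\[ (A_n)\quad (n+c)\lambda_n=\sum_{n'<n}\lambda_{n'},\qquad\qquad (B_n)\quad\sum_{n'}\lambda_{n'}\big[n'|n'-n|\big]=0, \]
with $n'$ restricted as in \eqref{eq:Deven} for $n_0=p$.

For $n>p$, equation $(A_n)$ says that $\lambda_n=0$ unless $n\equiv c\bmod2$. Let $n_1$ be the largest index with $\lambda_{n_1}\neq0$. If $n_1\geq p+3$, then $(B_{n_1-1})$ and $(B_{n_1-2})$ give $[n_1]=[2n_1]=0$, which is absurd. Let $u$ be the contribution of the indices $n'>p$ to $(B_p)$. Three cases remain.
\begin{itemize}
\item $n_1<p$. Then $u=0$.
\item $n_1=p+1$. Then $c=0$ and $u=[p+1]$. This is nonzero, since $p+1$ is a square only for $p=3$, which here would force $k=8$.
\item $n_1=p+2$. Then $c=1$, the number $p+2$ is a square by $(B_{p+1})$, and $u=[2]$.
\end{itemize}
In each case $\lambda$ is nonzero at some index below $p$; in the last two this follows from $(B_p)$. Let $m\geq2$ be the least such index.

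Equations $(A_m)$ and $(A_{m+1})$ give $c\equiv m$ and $\lambda_{m+1}=1$. So $m+2\le p$, and $(B_{m+1})$ shows that $m$ is a square. If $m+2=p$, then $c=1$ and $p+2=m+4$ is not a square, so $u=0$. In all cases, therefore, $(B_{m+2})$ reads $[m+1]+[2m]=0$.

Thus $m$ is a square and $m+1$ is twice a square. This forces $m\equiv1\bmod24$. Then $c=1$, and $m+2$ is a proper multiple of $3$, so $m+4\le p$. Now $(B_{m+3})$ reads $\lambda_{m+2}[m+2]=0$, whence $\lambda_{m+2}=0$. Next, $(A_{m+3})$ gives $\lambda_{m+3}=1$. Finally, $(B_{m+4})$ shows that $[m+3]$ is $0$ or $[2]$. The second is impossible because $m+3\equiv4\bmod8$. The first makes $m$ and $m+3$ both squares, so $m=1$. This is a contradiction.

\subsubsection*{The case $k=8$}
Here $p=3$ and $d=4$, so $f_1,\dots,f_4$ is a basis of $W$. We have $Df_3=[-1]f_3+[-2](f_1+f_2)$. So $W_1\cap L$ contains a vector $x$ congruent to $f_1+f_2$ modulo $2L$.

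Repeat the construction of \S\ref{sect:mod4} with $n_0=2$. Since $v(b_{6,4}b_{4,6})=3$, the new lattice has basis $(f'_1,f'_2,f'_3,f'_4)=(f_1/2,f_2/2,f_3,f_4)$. It contains $x/2$, whose coefficient at $f_2'$ is odd. On $G_{\QQ(\sqrt{-1})}$, formula \eqref{eq:Deven} gives $Df'_2=[3]f'_3+[2]f'_4$, and $Df'_n=0$ for $n\neq2$. The new reduction of $W_1$ thus contains $x/2$, $f'_3$ and $f'_4$, so $\dim W_1\geq3$. This completes the proof of Proposition \ref{prop:cyclic}.

\begin{cor}\label{cor:irred}
The representation $V$ is absolutely irreducible.
\end{cor}

\begin{proof}
For even $k$, the representation $V$ has no one-dimensional quotient, because Hodge--Tate characters of $G_\QQ$ have even weight. So in both cases the image of $\delta$ generates $V$.

A proper subrepresentation $V'$ of $V\otimes\overline\QQ_2$ therefore does not contain the line $(\sigma_p-1)V$. So $\sigma_p$ fixes $V'$ pointwise. As $\sigma_p$ is an isometry, $V'$ is orthogonal to that line. It is then orthogonal to all conjugates of the line, and $V'=0$.
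\end{proof}

\subsection{The image}
We extend scalars to $\overline\QQ_2$.

\begin{lem}\label{lem:twist}
If $k\neq6$, there is no nontrivial quadratic character $\phi$ of $G_\QQ$ with $V\simeq V\otimes\phi$.
\end{lem}

\begin{proof}
Let $\phi$ be such a character, and $q$ an odd prime. We claim that every element of $I_q$ has nonzero trace on $V$. For even $k$ it is unipotent. For odd $k$ its eigenvalues are $\pm1$, and by Proposition \ref{prop:known}(3) at most $(d+1)/3<d/2$ of them equal $-1$. Hence $\phi$ is unramified at $q$.

By compatibility, $V_{k,3}$ and $V_{k,3}\otimes\phi$ have the same character, so we may apply Theorem \ref{thm:local}. For odd $k$, wild inertia at $2$ acts by scalars, so $\phi$ is trivial on it. A tame quadratic character of $G_{\QQ_2}$ is unramified.

Let $k\geq8$ be even. For odd $m$, the representation $\coH^1(E_m)$ is irreducible under $I_2$, and for even $m$ it is unipotent; see Lemma \ref{lem:Em}. So the trivial character is the only one-dimensional constituent of $V_{k,3}|_{I_2}$, and it does occur. Again $\phi$ is unramified at $2$.

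Thus $\phi$ is unramified at all primes, and hence trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:image}]
By \S\ref{sect:mod4}, the image $G$ of $\rho_{k,2}$ is a pro-$2$ group. Let $G'$ be an open normal subgroup. By Corollary \ref{cor:irred} it acts semisimply on $V$, and we claim that it acts irreducibly. For $k=6$ this is clear, since $d=2$ and $G'$ contains a nontrivial power of the transvection $\sigma_p$.

Let $k\neq6$. If $V|_{G'}$ is not isotypic, then by Clifford theory $V$ is induced from a proper open subgroup of $G$. As $G$ is pro-$2$, it is then induced from a subgroup of index $2$, contrary to Lemma \ref{lem:twist}. So $V=V_1\otimes V_2$, where $G'$ acts irreducibly on $V_1$ and trivially on $V_2$, and each element of $G$ acts as a tensor product of operators. Since $\sigma_p-1$ has rank one, one of the two factors is a line. It is not $V_1$, because the Hodge--Tate weights are distinct. This proves the claim.

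The Lie algebra $\mathfrak g$ of $G$ therefore acts absolutely irreducibly. So $[\mathfrak g,\mathfrak g]$ is semisimple and irreducible, and it is normalized by $\sigma_p$. An irreducible semisimple Lie algebra normalized by a pseudoreflection is $\mathfrak{sl}$, $\mathfrak{so}$ or $\mathfrak{sp}$ \cite[Thm.~1.4]{Katz}. Hence $[\mathfrak g,\mathfrak g]$ is the full Lie algebra of isometries of the pairing on $V$. The similitude character has infinite image, so $G$ is open in the group of similitudes.

Finally, \cite[Thms.~A and 2.1]{PT} write a pure, regular, odd, essentially self-dual compatible family as a sum of compatible families, each of which becomes cuspidal automorphic over a totally real field. By Corollary \ref{cor:irred} there is only one summand.
\end{proof}

\begin{rem}\label{rem:strict}
By \cite[Thm.~D]{PT}, it follows that $V_{k,\ell}$ is irreducible for a set of primes $\ell$ of positive density. The family is strictly compatible by \cite[Cor.~2.2]{PT}. So Theorem \ref{thm:local} also gives the Frobenius-semisimple Weil--Deligne representation of $V_{k,2}$ at $2$. In particular $V_{k,2}$ is not semistable at $2$, and it is potentially crystalline there exactly when $k$ is odd or $k\le14$.
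\end{rem}

\appendix
\section{$L$-functions}\label{sect:L}

We prove Corollary \ref{cor:L}. The function $\Lambda_k$ is meromorphic and satisfies a functional equation whose sign is the product of the local root numbers $w_v$; see \cite[Cor.~2.2]{PT} and \cite[\S A.3]{LTY}. By Remark \ref{rem:strict}, or by modularity for $k\le4$, we may compute with odd primes $\ell$ for which $V$ is semisimple. We use the standard additive character.

\subsection{Euler factors and conductors}
For odd $k$, Theorem \ref{thm:local} shows that $V$ is the twist of a tame representation by $\chi_{-1}$, which has conductor exponent $2$. So $V^{I_2}=0$ and $c_k=2d$. For even $k$, we sum the following data over $m\le k/4$.

\begin{lem}\label{lem:Em}
The representation $\coH^1(E_m)\otimes\nu^m$ of $G_{\QQ_2}$ has the following invariants.
\[ \begin{array}{c|c|c|c|c}
m&\text{action of }I_2&\text{conductor exponent}&\text{Euler polynomial}&w_2\\ \hline
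\text{odd}&\text{irreducible}&3&1&+1\\
2\bmod4&\text{trivial}&0&1+T+2T^2&+1\\
0\bmod4&\text{unipotent}&1&1-T&-1
\end{array} \]
\end{lem}

\begin{proof}
Let $m$ be odd. By Lemma \ref{lem:annulus} and Theorem \ref{thm:local}, the representation is $V_{4,\ell}(2)$. By \cite[Thm.~1.2.2]{LTY}, it is a Tate twist of the local representation of the newform $q\prod(1-q^{2n})^4(1-q^{4n})^4$ of weight $4$ and level $8$. This gives the conductor and the Euler polynomial. The form is positive on the imaginary axis, so its global sign is $+1$. Its archimedean root number is $+1$, hence $w_2=1$. If $I_2$ acted reducibly, its two characters would be mutually inverse, and the conductor exponent would be even or equal to $1$.

For $m=2n$, the substitution $(x,y)\mapsto(4x,8y+4x)$ gives the equation $y^2+xy=x^3+4nx^2+nx$. If $n$ is odd, its reduction is an elliptic curve with four points over $\FF_2$. If $n$ is even, its reduction has a split node.
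\end{proof}

\subsection{The signs}
Let $c=\pm\sqrt{-1}$ be the root number of the sign character of $\mathbb R^\times$. A pair of Hodge types $(h,k+1-h)$, $(k+1-h,h)$ with $h<d$ odd contributes $c^{k+2-2h}=c^k$ to $w_\infty$.

\subsubsection*{Even $k$}
We get $w_\infty=(-1)^{(k/2)\flr{k/4}}$, and Lemma \ref{lem:Em} gives $w_2=(-1)^{\flr{k/16}}$. For odd $p$, one has $w_p=\det(-\mathrm{Frob}_p\mid U(k/2))$, with $U$ as in Proposition \ref{prop:known}(4). This equals $(-1)^{\flr{k/2p}}$ for $p\equiv1\bmod4$, and $(-1)^{\flr{k/4p}}$ for $p\equiv3\bmod4$. The product is $(-1)^{t_k}$.

\subsubsection*{Odd $k$}
Put $r=\flr{d/2}$. By Proposition \ref{prop:known}(2), $w_\infty=c^{kr+d-2r}$.

Global quadratic characters have sign $+1$. Hence $w_2(\chi_{-1})=w_2(\chi_{-2})=c^{-1}$. Also $w_2(\chi_{-1}\nu)=c^{-1}$, since the conductor exponent is even.

The representation $\varrho$ is induced from a tame cubic character $\omega$ of $\QQ_2(\zeta_3)^\times$ that is trivial on $\QQ_2^\times$. Over $\QQ_2(\zeta_3)$, the character $\chi_{-1}$ has conductor exponent $2$ and sends $1+2x$ to $(-1)^{\operatorname{tr}x}$. So twisting it by $\omega$ multiplies its root number by $\omega(4)=1$. Inductivity in degree zero gives $w_2(\chi_{-1}\otimes\varrho)=w_2(\chi_{-1}\oplus\chi_{-1}\nu)=c^{-2}$. By Theorem \ref{thm:local}, therefore, $w_2=c^{-d}$.

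For odd $p$, Proposition \ref{prop:known}(3) gives $w_p=\prod_jw_p(\chi_{-2j^*})$, where $j=1,3,\dots,k$. Now $w_2(\chi_{-2j^*})=\big(\frac2j\big)c^{-1}$, while $w_\infty(\chi_{-2j^*})$ is $c$ for $j\equiv1\bmod4$ and $1$ otherwise. Hence $\prod_{p>2}w_p=c^r\prod_j\big(\frac2j\big)$. Altogether, the sign is
\[ c^{(k-1)r}\prod_j\Big(\frac2j\Big)=(-1)^{(d-1)r}\prod_j\Big(\frac2j\Big). \]
Each of the two factors on the right is $-1$ exactly when $d\equiv2\bmod4$. The sign is thus $+1$, in agreement with Saito's theorem on orthogonal motives \cite{Saito}.

\end{document}
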